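\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\bE}{{\mathbb E}}

\begin{document}

\title[The optimal estimate for Haar martingale transforms]{A short proof of the optimal distributional estimate for Haar martingale transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the transform that keeps the even-indexed differences of a dyadic martingale on $[0,1]$ and deletes the others. Astashkin, Huang, Pliev, Sukochev and Zanin proved that the estimate of the distribution of $Tf$ by the Calder\'on operator cannot be improved. We give an elementary one-page proof of their theorem, with a smaller constant. It uses a single nonnegative step function, whose transform is a sum of its own averages.
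\end{abstract}

\maketitle

\section{Introduction}

The Haar system on $[0,1]$ consists of the constant $1$ and, for each dyadic interval, the function equal to $1$ on its left half, to $-1$ on its right half and to $0$ elsewhere. Paley \cite{Paley} showed that it is an unconditional basis of $L_p=L_p[0,1]$ when $1<p<\infty$, and Burkholder \cite{Bur} extended the underlying inequality to general martingale transforms. This note concerns the size of such transforms when it is measured by distribution functions.

Let $\cF_n$, $n\ge0$, be the $\sigma$-algebra generated by the dyadic intervals of length $2^{-n}$. Write $\bE_n$ for the corresponding conditional expectation, and put $\bE_{-1}=0$. We study the martingale transform
\begin{equation}\label{T}
Tx=\sum_{k\ge0}(\bE_{2k}x-\bE_{2k-1}x),\quad x\in L_1,
\end{equation}
where the series converges in measure, and compare it with the Calder\'on operator
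\[
(Sx)(t)=\frac1t\int_0^tx(s)\,ds+\int_t^1x(s)\,\frac{ds}{s},\quad 0<t\le1 .
\]
Denote by $\mu(x)$ the decreasing rearrangement of $|x|$. It is known that there is an absolute constant $c$ such that
\begin{equation}\label{upper}
\mu(Tx)\le c\,S\mu(x),\quad x\in L_1
\end{equation}
(see \cite[(1.3)]{AHPSZ}, and \cite{cal,JSWZ} for background and generalizations). The same estimate for the Hilbert transform has a classical converse \cite[Proposition~III.4.10]{BSh}. Related optimality questions are treated in \cite{HSZ} for noncommutative martingales and in \cite{STZ} for the multiple Hilbert transform.

The converse to \eqref{upper} is the main theorem of Astashkin, Huang, Pliev, Sukochev and Zanin \cite[Theorem~1]{AHPSZ}. We prove it in the following form. Here $\sigma_s$ is the dilation on $[0,1]$, so that $\sigma_sx(t)=x(t/s)$ for $t\le s$ and $\sigma_sx(t)=0$ for $t>s$.

\begin{theorem}\label{main}
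To each $x\in L_1$ there corresponds $f\in L_1$ with
\[
0\le f\le3\sigma_4\mu(x)\quad\text{and}\quad\sigma_{\frac18}S\mu(x)\le4\mu(Tf).
\]
\end{theorem}

The statement in \cite{AHPSZ} has $12$ in place of $4$ and asks only that $|f|\le3\sigma_4\mu(x)$, so it is contained in Theorem~\ref{main}.

The original proof treats the two integrals in $S$ separately. The second is handled by an alternating Haar series $f_1$, following an idea of Lelond, Semenov and Uksusov \cite{LSU}, and the first by a step function $f_2$. The two estimates are added, and a further argument passes to rearrangements. Altogether this takes two propositions and eight lemmas.

Our test function is taken from that proof: it is $3f_2$. The new observation is that \emph{$f_2$ alone controls both integrals}. Its transform is a sum of averages over the intervals $(0,4^{-k})$, and such a sum dominates the whole Calder\'on operator. Hence $f_1$, and everything needed to estimate it, can be dropped. The formula for the transform (Lemma~\ref{formula}) is equivalent to part of the computation in the proof of \cite[Lemma~10]{AHPSZ}, but in terms of averages it can be read off directly from \eqref{T}. Finally, one interval at a time is enough to estimate the rearrangement.

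The proof is given in Section~\ref{proof} and uses no outside results. In Section~\ref{appl} we recall how the theorem applies to symmetric function spaces.

\section{Preliminaries}

\subsection{Decreasing rearrangement}
Let $m$ be Lebesgue measure. For a measurable function $g$ on $[0,1]$, the function $\mu(g)$ is given by
\[
\mu(t;g)=\inf\{s\ge0:\ m(\{|g|>s\})\le t\}.
\]
Directly from this definition,
\begin{equation}\label{level}
|g|\ge a\ \text{ on a set of measure greater than }t\quad\Longrightarrow\quad\mu(t;g)\ge a.
\end{equation}

\subsection{Calder\'on operator}
We write $(Cy)(t)=\frac1t\int_0^ty(s)\,ds$ for the average of $y\in L_1$ over $(0,t)$. Since
\begin{equation}\label{kernel}
(Sy)(t)=\int_0^1\frac{y(s)}{\max\{s,t\}}\,ds,
\end{equation}
the function $Sy$ is nonincreasing whenever $y\ge0$.

\section{Proof of Theorem \ref{main}}\label{proof}

Fix $x\in L_1$, put $y=\mu(x)$, and define
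\begin{equation}\label{f}
A_k=\big(\tfrac12\cdot4^{-k},\,4^{-k}\big),\qquad f=3\sum_{k\ge0}y(4^{-k-1})\,\chi_{A_k}.
\end{equation}
If $t\in A_k$, then $y(4^{-k-1})\le y(t/4)$. Hence $0\le f\le3\sigma_4y$, and in particular $f\in L_1$. As $f$ is constant on every interval $(2^{-j-1},2^{-j})$, the series defining $Tf$ has only finitely many nonzero terms on each of them.

\subsection{Pointwise estimate}

\begin{proposition}\label{pointwise}
For every $n\ge0$, we have $4\,Tf\ge(Sy)(4^{-n})$ on $A_n$.
\end{proposition}

We first compute the left-hand side.

\begin{lem}\label{formula}
On $A_n$, we have $Tf=(Cf)(1)+\frac12\sum_{k=1}^n(Cf)(4^{-k})$.
\end{lem}

\begin{proof}
Consider the $k$-th term of \eqref{T} on $A_n$. For $k=0$ it equals $(Cf)(1)$.

For $1\le k\le n$, the atoms of $\cF_{2k}$ and $\cF_{2k-1}$ containing $A_n$ are $(0,4^{-k})$ and $(0,2\cdot4^{-k})$. Since $f=0$ on $(4^{-k},2\cdot4^{-k})$, the averages of $f$ over these atoms are $(Cf)(4^{-k})$ and $\frac12(Cf)(4^{-k})$. So the term equals $\frac12(Cf)(4^{-k})$.

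For $k>n$ the term is zero, because $A_n$ is an atom of $\cF_{2n+1}$ on which $f$ is constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pointwise}]
Since $y$ is nonincreasing,
\[
\int_{A_j}f(s)\,ds=2\cdot\tfrac34\cdot4^{-j}\,y(4^{-j-1})\ge2\int_{4^{-j-1}}^{4^{-j}}y(s)\,ds .
\]
Summing over $j\ge k$ gives $(Cf)(4^{-k})\ge2(Cy)(4^{-k})$. By Lemma~\ref{formula},
\begin{equation}\label{below}
Tf\ge\sum_{k=0}^n(Cy)(4^{-k})\quad\text{on }A_n.
\end{equation}
On the other hand,
\begin{equation}\label{above}
(Sy)(4^{-n})=(Cy)(4^{-n})+\sum_{k=0}^{n-1}\int_{4^{-k-1}}^{4^{-k}}y(s)\,\frac{ds}{s}\le4\sum_{k=0}^n(Cy)(4^{-k}),
\end{equation}
because the $k$-th integral is at most $4^{k+1}\int_0^{4^{-k}}y(s)\,ds=4(Cy)(4^{-k})$. Now compare \eqref{below} and \eqref{above}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We have already seen that $0\le f\le3\sigma_4y$. The function $\sigma_{\frac18}Sy$ vanishes for $t>\frac18$, so let $0<t\le\frac18$. Choose $n\ge0$ with $4^{-n}\le8t<4^{-n+1}$. Then $m(A_n)=\frac12\cdot4^{-n}>t$. Proposition~\ref{pointwise}, \eqref{level} and the monotonicity of $Sy$ give
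\[
4\mu(t;Tf)\ge(Sy)(4^{-n})\ge(Sy)(8t)=(\sigma_{\frac18}Sy)(t),
\]
as required. \qed

\begin{remark}
One test function suffices because of the classical factorization of the Calder\'on operator through $C$. On $[0,1]$ it follows by integration by parts and reads
\[
(Sy)(t)=(Cy)(1)+\int_t^1(Cy)(s)\,\frac{ds}{s}.
\]
Lemma~\ref{formula} is a discrete form of this identity. As $Cy$ is nonincreasing, the identity also gives
\[
(Sy)(4^{-n})\le(Cy)(1)+\log4\sum_{k=1}^n(Cy)(4^{-k}).
\]
Using this instead of \eqref{above} lowers the constant in front of $\mu(Tf)$ in Theorem~\ref{main} from $4$ to $\log4<1.39$.
\end{remark}

\section{Application to symmetric function spaces}\label{appl}

A quasi-Banach space $E$ of measurable functions on $[0,1]$ is called symmetric if $g\in E$ and $\mu(h)\le\mu(g)$ imply $h\in E$ and $\|h\|_E\le\|g\|_E$. Every dilation is bounded on such a space (see \cite[Section~2.2]{AHPSZ}). The following consequence of Theorem~\ref{main} is part of \cite[Corollary~2]{AHPSZ}. It shows that $T$ and $S$ have the same optimal symmetric range.

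\begin{corollary}
Let $E$ and $F$ be symmetric quasi-Banach spaces on $[0,1]$, with $E\subset L_1$. Then $T:E\to F$ is bounded if and only if $S:E\to F$ is bounded.
\end{corollary}

\begin{proof}
If $S$ is bounded, then so is $T$, by \eqref{upper}. Conversely, suppose that $T$ is bounded. Take $x\in E$, and let $f$ be as in Theorem~\ref{main}. The kernel in \eqref{kernel} is nonincreasing in $s$, so the Hardy--Littlewood inequality $\int|gh|\le\int\mu(g)\mu(h)$ \cite[Theorem~II.2.2]{BSh} yields
\[
|Sx|\le S\mu(x)=\sigma_8\sigma_{\frac18}S\mu(x)\le4\sigma_8\mu(Tf).
\]
Since $0\le f\le3\sigma_4\mu(x)$, it follows that
\[
\|Sx\|_F\le12\,\|\sigma_8\|_{F\to F}\,\|T\|_{E\to F}\,\|\sigma_4\|_{E\to E}\,\|x\|_E.\qedhere
\]
\end{proof}

\end{document}
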